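# Complex zeros of the symbol and Gelfand–Shilov wave front sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello and Schulz proved that WF(u) ⊂ WF(Pu) ∪ Char(P) for operators P with polynomial coefficients and the wave front set of $\mathcal S^\theta_\theta$, 1/2 ≤ θ < 1. We replace Char(P) by a smaller set, defined by the rate at which complex zeros of the full symbol approach real phase space. The result holds in all anisotropic Gelfand–Shilov spaces, of Roumieu or Beurling type. In the range of Cappiello and Schulz, the new set is exactly optimal for every ordinary differential operator and every constant coefficient operator. We also prove propagation of singularities inside this set, with a sharp threshold for multiple characteristics.

## 1. Introduction

### Setting

Let $t,s>0$ and $\theta=(t+s)/2$. The Gelfand–Shilov space $\mathcal G$ consists of the functions on $\mathbb R^d$ with $|x^\alpha D^\beta f|\le C_h h^{|\alpha+\beta|}\alpha!^t\beta!^s$. We treat two cases together:

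* **(R)** $\mathcal G=\mathcal S_t^s$: the estimate holds for some $h$, and $t+s\ge1$;
* **(B)** $\mathcal G=\Sigma_t^s$: it holds for every $h>0$, and $t+s>1$.

A function of $\lambda\to\infty$ is *negligible* if it is $O(e^{-r\lambda})$ for some $r>0$ in case (R), and for all $r>0$ in case (B). It is *moderate* if it is $O(e^{r\lambda})$ for all $r>0$ in case (R), and for some $r$ in case (B). A moderate function times a negligible one is negligible. The symbol $o^*$ means $o$ in case (R) and $O$ in case (B).

For $X=(x,\xi)$ put
$$\delta_\lambda X=(\lambda^tx,\lambda^s\xi),\qquad \pi(X)g(y)=e^{iy\cdot\xi}g(y-x),\qquad V_gu(X)=(u,\pi(X)g).$$
Fix $g\in\mathcal G$ with $\|g\|_2=1$, and let $u\in\mathcal G'$. A point $X_0\ne0$ lies outside $WF(u)$ if $\sup_{\delta_\lambda U}|V_gu|$ is negligible for some neighbourhood $U$ of $X_0$. This is the wave front set of [CS] in case (R) with $t=s$, and that of [RW1] in case (B).

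Throughout, $P=p(x,D)$, where $p$ is a nonconstant polynomial. Give $x^\alpha\xi^\beta$ the weight $t|\alpha|+s|\beta|$. Let $p_0$ be the part of $p$ of highest weight $\mu$, and let $\operatorname{Char}(P)=\{X\in\mathbb R^{2d}\setminus0:p_0(X)=0\}$.

### Previous results

The inclusion
$$WF(u)\subset WF(Pu)\cup\operatorname{Char}(P)\tag{1}$$
was proved in case (R) by Hörmander [H1] for $t=s=1/2$, and by Cappiello and Schulz [CS] for $1/2\le t=s<1$. In non-quasianalytic classes, parametrices give global and microlocal regularity for pseudodifferential operators [CPP, ABJO]. Those constructions use cutoff functions.

Rodino and Wahlberg [RW1] introduced the wave front set for $t\ne s$ and proved $WF(Pu)\subset WF(u)$. They stated as a goal a microlocal version of the global regularity theorem of [CGR] for operators such as $-\Delta+|x|^{2m}$. Anisotropic microellipticity is known for singularities measured against the Schwartz space [RW2, RW3].

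Beyond elliptic operators, Buzano [Bu] proved super-exponential spatial decay for equations of hypoelliptic type. Nicola and Rodino [NR] characterized global Schwartz regularity for $d=1$, assuming that the roots of the symbol are asymptotically separated. Propagation of Gelfand–Shilov wave front sets is known for evolution equations with quadratic or constant coefficient Hamiltonians [CW, W].

### New results

Suppose first that $t+s<2$. Let $\mathcal Z$ be the closed set of all $(X,V)\in\mathbb R^{2d}\times\mathbb R^{2d}$ for which there are $\lambda_k\to\infty$ and $W_k\in\mathbb C^{2d}$ with
$$p(\delta_{\lambda_k}W_k)=0,\qquad \operatorname{Re}W_k\to X,\qquad\lambda_k^{t+s-1}\operatorname{Im}W_k\to V.\tag{2}$$
Define $K(P)\subset\mathbb R^{2d}\setminus0$ as follows.

* In case (R), $X\in K(P)$ if $(X,0)\in\mathcal Z$.
* In case (B), $X\in K(P)$ if $X$ is in the closure of the projection of $\mathcal Z$ to the first factor.

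Let $\mathcal C_X$ be the set of limits of $V_j/\tau_j$, where $(X_j,V_j)\in\mathcal Z$, $X_j\to X$, and $\tau_j\to0^+$ in case (R), $\tau_j\to\infty$ in case (B). If $X\neq0$ and $\mathcal C_X\ne\emptyset$, then $X\in K(P)$.

For $t+s\ge2$, let $K(P)$ be the closure in $\mathbb R^{2d}\setminus0$ of the set of limits of sequences $W_k$ with $p(\delta_{\lambda_k}W_k)=0$, $\lambda_k\to\infty$ and $\operatorname{Im}W_k=O(\lambda_k^{-\theta})$.

Since $\lambda^{-\mu}p\circ\delta_\lambda\to p_0$, we always have $K(P)\subset\operatorname{Char}(P)$. In the setting of [CS], $X\in K(P)$ means that $p$ has complex zeros $Z_k\to\infty$ with
$$Z_k/|Z_k|\to X/|X|,\qquad|\operatorname{Im}Z_k|=o\big(|Z_k|^{1/\theta-1}\big).$$

A *localization of $p$ at $X_0$* is a nonzero polynomial
$$Q(Y)=\lim c_k\,p\big(\delta_{\lambda_k}(W_k+\lambda_k^{-\theta}Y)\big),$$
where $c_k>0$, $\lambda_k\to\infty$ and $W_k\to X_0$. In case (R) we also require $\operatorname{Im}W_k=o(\lambda_k^{1-t-s})$. We write $H_\phi=(\partial_\xi\phi,-\partial_x\phi)$ and $\{\phi,\psi\}=H_\phi\psi$.

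**Theorem 1.** Let $u\in\mathcal G'$.

(a) $WF(u)\subset WF(Pu)\cup K(P)$.

(b) Let $t+s<2$ and $X_0\in WF(u)\setminus WF(Pu)$. If $\phi$ is a real $C^2$ function whose restriction to $WF(u)$ has a local maximum at $X_0$, then $-H_\phi(X_0)\in\mathcal C_{X_0}$.

(c) If $X_0\in WF(u)\setminus WF(Pu)$, then for some localization $Q$ at $X_0$, the operator $Q(x,D)$ annihilates a nonzero tempered distribution. In particular $\{\operatorname{Re}p_0,\operatorname{Im}p_0\}(X_0)\le0$.

Thus (1) holds for all admissible $t,s$. For $P=-\Delta+|x|^{2m}$ and $s=mt$ we get $WF(u)=WF(Pu)$, the microlocal regularity sought in [RW1]. Part (a) also strictly improves (1) in the isotropic case.

**Corollary 2.** Let $t=s=\theta$ and $0<\rho\le1$. Suppose that $|\partial^\alpha p(X)|\le C|p(X)||X|^{-\rho|\alpha|}$ for all $\alpha$ and all large $X$ in an open cone $\Gamma$. Then
$$WF(u)\cap\Gamma=WF(Pu)\cap\Gamma$$
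if $\theta\ge1/(1+\rho)$ in case (R), or $\theta>1/(1+\rho)$ in case (B). These ranges are sharp for every rational $\rho\in(0,1)$.

**Theorem 3 (optimality).**

(a) Let $d=1$ and $t+s<2$. For every $X_0\in K(P)$ there is $u\in\mathcal G'$ with $Pu\in\mathcal G$ and $WF(u)=\{\delta_\lambda X_0:\lambda>0\}$. Hence
$$K(P)=\bigcup_{u\in\mathcal G'}\big(WF(u)\setminus WF(Pu)\big),\tag{3}$$
and the implication "$u\in\mathcal G'$, $Pu\in\mathcal G\Rightarrow u\in\mathcal G$" holds if and only if $K(P)=\emptyset$.

(b) Identity (3) holds in every dimension if $P=p(D)$, in case (R) with $1/2\le t=s<1$.

No separation of roots is assumed in (a).

**Theorem 4 (propagation).** Let $t+s<2$ and let $U\subset\mathbb R^{2d}\setminus0$ be open. Assume one of the following.

(i) $P$ is formally self-adjoint, and $q=p_0$.

(ii) $p_0=e\,q^n$ on $U$, where $e,q$ are real-analytic, $e$ has no zeros and $q$ is real-valued. All monomials of $p-p_0$ have weight at most $\mu-b$, where $b>n(t+s-1)$ in case (R) and $b\ge n(t+s-1)$ in case (B).

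Then for every $u\in\mathcal G'$, the set $U\cap WF(u)\setminus WF(Pu)$ is a union of maximal integral curves of $H_q$ in $U\setminus WF(Pu)$.

In case (R) with $t=s=\theta$, condition (ii) allows arbitrary lower order terms when $\theta<n/(2n-1)$. For each $n\ge2$ there is an operator with $p_0=\xi_1^n$ for which propagation fails whenever $n/(2n-1)\le\theta<1$.

**Scope.** We claim no converse for $t+s\ge2$, or for general operators in dimension $d\ge2$. For example, Hermite expansions show that $D_1^2+x_1^2$ is bijective on $\mathcal S_\theta^\theta(\mathbb R^2)$ and on its dual, although $K(P)\ne\emptyset$.

**Method and credit.** We use no parametrix. We evaluate the equation at a maximum point of a weighted Bargmann transform, in the spirit of Wiman–Valiron theory. Exponential weights and the resulting complex shift of the symbol come from Sjöstrand and Martinez [Sj, M]. Theorem 1(b) is modelled on the microhyperbolicity theorem of Kashiwara and Kawai [KK], and (c) on conditions of Helffer–Nourrigat type. The function $\ell$ below is a half-relaxed limit in the sense of Barles and Perthame. Complex zeros and localizations are used as in the constant coefficient theory [H2, Ch. 10–11].

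## 2. Reduction to Gaussian windows

Put $\omega(x,\xi)=|x|^{1/t}+|\xi|^{1/s}$, so that $\omega\circ\delta_\lambda=\lambda\omega$. We use the following standard facts, valid for any nonzero window in $\mathcal G$ ([GZ], [T, Theorems 2.4 and 2.5]).

* If $u\in\mathcal G'$, then $|V_gu|\le C_re^{r\omega}$, for all $r>0$ in case (R) and for some $r$ in case (B).
* We have $u\in\mathcal G$ if and only if $|V_gu|\le C_re^{-r\omega}$, for some $r>0$ in case (R) and for all $r$ in case (B). By compactness, this is equivalent to $WF(u)=\emptyset$.
* When $\|g\|_2=1$, we have $u=(2\pi)^{-d}\int V_gu(Y)\,\pi(Y)g\,dY$ weakly.

Let $u^A$ denote the last expression with the integral restricted to a measurable set $A$. It is a Schwartz function if $A$ is bounded. In general it lies in $\mathcal G'$, by the Banach–Steinhaus theorem.

Write multi-indices in $2d$ variables as $\alpha=(\alpha',\alpha'')$. For a polynomial $q$ and $Z=(z,\zeta)\in\mathbb C^{2d}$, Taylor's formula gives
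$$q(y,D)=\sum_\alpha\frac{\partial^\alpha q(Z)}{\alpha!}(y-z)^{\alpha'}(D-\zeta)^{\alpha''}.\tag{4}$$

**Lemma 5.** Let $u\in\mathcal G'$, $h\in\mathcal G$, and let $q$ be a polynomial. Let $L$ be a compact subset of a bounded open set $U$. Then
$$\sup_{\delta_\lambda L}|V_h(q(x,D)u^A)|\le C\lambda^C\sup_{A\cap\delta_\lambda U}|V_gu|+n(\lambda),$$
where $n$ is negligible, and $C,n$ do not depend on $A$.

*Proof.* By (4),
$$V_h(q(x,D)f)(X)=\sum_\alpha\frac{\partial^\alpha q(X)}{\alpha!}V_{h_\alpha}f(X),\qquad h_\alpha=D^{\alpha''}(y^{\alpha'}h)\in\mathcal G.$$
So we may assume $q=1$. We have
$$|V_hu^A(X)|\le\int_A|V_gu(Y)|\,|V_hg(X-Y)|\,dY.$$
The part over $\delta_\lambda U$ gives the first term. For $X\in\delta_\lambda L$ and $Y\notin\delta_\lambda U$, homogeneity gives $\omega(X-Y)\ge c(\lambda+\omega(Y))$. The bounds above then show that the remaining part is negligible. ∎

It follows that $WF$ does not depend on the window and that $WF(Pu)\subset WF(u)$. It also follows that
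$$WF(u^A)\subset\overline A\cap WF(u)\quad\text{if $A$ is invariant under all }\delta_\lambda.\tag{5}$$

A family $u_\lambda\in L^2$ *represents $u$ on an open set $\Omega$* if $\|u_\lambda\|_2$ is moderate and $\sup_{\delta_\lambda L}|V_g(u-u_\lambda)|$ is negligible for every compact $L\subset\Omega$.

If $\Omega$ is bounded and $u_\lambda=u^{\delta_\lambda\Omega}$, then $u_\lambda$ represents $u$ and $Pu_\lambda$ represents $Pu$ on $\Omega$. Indeed, the norms are moderate because $\|P\pi(Y)g\|_2$ grows polynomially. The second condition is Lemma 5 with $U=\Omega$ and $A=(\delta_\lambda\Omega)^c$.

Now put
$$R=\lambda^\theta,\qquad a=\lambda^{(t-s)/2},\qquad S_\lambda f(y)=a^{d/2}f(ay),\qquad p_\lambda(y,\eta)=p(ay,\eta/a).$$
Then $\lambda\le R^2$, and
$$S_\lambda\pi(\delta_\lambda X)=\pi(RX)S_\lambda,\qquad S_\lambda P=p_\lambda(y,D)S_\lambda,\qquad p_\lambda(RW)=p(\delta_\lambda W).$$
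Let $\gamma(y)=\pi^{-d/4}e^{-|y|^2/2}$. This function need not belong to $\mathcal G$.

**Lemma 6.** Let $u_\lambda$ represent $u$ on $\Omega$, and let $0\ne X_0\in\Omega$. Then $X_0\notin WF(u)$ if and only if $\sup_{X\in U}|V_\gamma S_\lambda u_\lambda(RX)|$ is negligible for some neighbourhood $U$ of $X_0$.

*Proof.* With $\gamma_\lambda=S_\lambda^{-1}\gamma$ we have $V_\gamma S_\lambda u_\lambda(RX)=V_{\gamma_\lambda}u_\lambda(\delta_\lambda X)$. Let $h_1,h_2$ be $g,\gamma_\lambda$ in either order. Fix $\varepsilon>0$ and put $A=\{|x|\le\varepsilon\lambda^t,\ |\xi|\le\varepsilon\lambda^s\}$. The $L^2$ inversion formula and the Cauchy–Schwarz inequality give
$$|V_{h_2}u_\lambda(X)|\le|A|\sup_{X+A}|V_{h_1}u_\lambda|+\|u_\lambda\|_2\,\|V_{h_2}h_1\|_{L^2(A^c)}.$$
Both implications follow once the last norm is shown to be negligible. By Plancherel's theorem,
$$\iint_{|x|>\varepsilon\lambda^t}|V_{h_2}h_1|^2=(2\pi)^d\iint_{|y-y'|>\varepsilon\lambda^t}|h_1(y)h_2(y')|^2\le(2\pi)^d\sum_{j=1}^2\int_{|y|>\varepsilon\lambda^t/2}|h_j|^2.$$
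The term with $g$ is negligible because $g\in\mathcal G$. The term with $\gamma_\lambda$ is $O(e^{-c\lambda^{t+s}})$, which is negligible in both cases. The region $|\xi|>\varepsilon\lambda^s$ is treated in the same way, using $\hat h_1$ and $\hat h_2$. ∎

The next lemma is classical; compare [H2, Lemma 11.1.4].

**Lemma 7.** Let $q$ be a polynomial of degree at most $m$ on $\mathbb C^{2d}$ with $|q(Z)|\le C_1\max_{\alpha\ne0}|\partial^\alpha q(Z)|$. Then $q$ has a zero within a distance $r(C_1,m,d)$ of $Z$.

*Proof.* Suppose there is no zero within distance $r\ge1$. Factoring $q$ on complex lines through $Z$ gives $|q|\le2^m|q(Z)|$ on that ball. Cauchy's inequalities give $\max_{\alpha\neq0}|\partial^\alpha q(Z)|\le C_{m,d}|q(Z)|/r$. Hence $r\le C_1C_{m,d}$. ∎

**Remark 8.** If $\tilde p=e^{c\,\partial_x\cdot\partial_\xi}p$, then $\tilde p_\lambda=e^{c\,\partial_x\cdot\partial_\xi}p_\lambda$. By Lemma 7, each zero of $p_\lambda$ is within a uniformly bounded distance of a zero of $\tilde p_\lambda$, and conversely. For $t+s<2$ we have $\lambda^{t+s-1}/R\to0$. Thus $\mathcal Z$ is unchanged if $p$ is replaced by the Weyl symbol of $P$.

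## 3. Proof of Theorem 1

Let $X_0\in WF(u)\setminus WF(Pu)$. Let $\phi$ be as in (b); for (a) and (c), start from $\phi=0$. Replace $\phi$ by $\phi-\phi(X_0)-|X-X_0|^2$, which does not change $H_\phi(X_0)$.

Choose a small closed ball $B$ centred at $X_0$ and disjoint from $WF(Pu)$, such that $\phi<0$ on $B\cap WF(u)\setminus\{X_0\}$. Let $\Omega\supset B$ be an open ball not containing $0$. Put
$$v_\lambda=S_\lambda u^{\delta_\lambda\Omega},\qquad A_\lambda(X)=|V_\gamma v_\lambda(RX)|,\qquad E_\lambda=\sup_{X\in B}|V_\gamma(p_\lambda(y,D)v_\lambda)(RX)|.$$
By Lemma 6 and compactness, $E_\lambda$ is negligible.

**Step 1: the rate function.** Define the upper semicontinuous function
$$\ell(X)=\limsup_{\lambda\to\infty,\ X'\to X}\lambda^{-1}\log A_\lambda(X').$$
For compact $L$ we have $\limsup\lambda^{-1}\log\sup_LA_\lambda\le\max_L\ell$. Since $\|v_\lambda\|_2$ is moderate, Lemma 6 gives the following, inside $\Omega$.

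* In case (R), $\ell\le0$ and $WF(u)=\{\ell=0\}$.
* In case (B), $\ell\le C$ and $WF(u)$ is the closure of $\{\ell>-\infty\}$.

For $\tau>0$, let $X_\tau$ maximize $\ell+\tau\phi$ on $B$. We claim that $X_\tau\to X_0$, as $\tau\to0$ in case (R) and as $\tau\to\infty$ in case (B).

In case (R), comparison with $X_0$ gives $\ell(X_\tau)+\tau\phi(X_\tau)\ge0$. Thus $\phi(X_\tau)\ge0$ and $\ell(X_\tau)\to0$. Every limit point lies in $WF(u)\cap\{\phi\ge0\}$, so it is $X_0$.

In case (B), $\ell(X_\tau)>-\infty$, so $X_\tau\in WF(u)$. For any $X'\in B$ with $\ell(X')>-\infty$, we have $\phi(X_\tau)\ge\phi(X')+(\ell(X')-C)/\tau$. Such points $X'$ come arbitrarily close to $X_0$. Hence $\liminf\phi(X_\tau)\ge0$, and the claim follows.

From now on $\tau$ is small in case (R) and large in case (B). Then $X_\tau$ is an interior point of $B$, and
$$\ell(X_\tau)>\limsup_{\lambda\to\infty}\lambda^{-1}\log E_\lambda.\tag{6}$$

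**Step 2: maxima at finite scale.** Fix $\tau$ and put $\psi=\tau(\phi-|X-X_\tau|^2)$. Then $X_\tau$ is the only maximum point of $\ell+\psi$ on $B$.

Choose $\lambda_k\to\infty$ and $X_k'\to X_\tau$ with $\lambda_k^{-1}\log A_{\lambda_k}(X_k')\to\ell(X_\tau)$. Let $X_k$ maximize $\lambda_k^{-1}\log A_{\lambda_k}+\psi$ on $B$. The lower limit of these maxima is at least $(\ell+\psi)(X_\tau)$. Along a subsequence with $X_k\to X_\infty$, their upper limit is at most $(\ell+\psi)(X_\infty)$. Therefore
$$X_k\to X_\tau,\qquad\lambda_k^{-1}\log A_{\lambda_k}(X_k)\to\ell(X_\tau).$$
By (6) there is $c>0$ such that, for large $k$,
$$E_{\lambda_k}\le e^{-c\lambda_k}A_{\lambda_k}(X_k).\tag{7}$$

**Step 3: the equation near a maximum.** For a Schwartz function $f$, define the entire function
$$Tf(w)=\pi^{-d/4}\int e^{-(y-w)\cdot(y-w)/2}f(y)\,dy.$$
Direct computation gives
$$|Tf(x-i\xi)|=e^{|\xi|^2/2}|V_\gamma f(x,\xi)|,\qquad TD_j=D_{w_j}T,\qquad Ty_j=(w_j+\partial_{w_j})T.$$

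Write $\lambda=\lambda_k$, $RX_k=(x,\xi)$ and $w_0=x-i\xi$. Put
$$N=(N',N'')=\frac\lambda R\nabla\psi(X_k),\qquad Z=(z,\zeta)=(x-N'-iN'',\ \xi-N''+iN').$$
Then $z=w_0+i\zeta$, and
$$Z/R=X_k-\lambda^{1-t-s}(\nabla\psi+iH_\psi)(X_k).\tag{8}$$

Define
$$\tilde Tf(w)=e^{-i\zeta\cdot w}\,\frac{Tf(w_0+w)}{Tv_\lambda(w_0)}.$$
This transform carries $D-\zeta$ to $D_w$, and $y-z$ to $w+\partial_w$. For $w=y-i\eta$ and $Y=(y,\eta)$,
$$|\tilde Tf(w)|=\frac{|V_\gamma f(RX_k+Y)|}{A_\lambda(X_k)}\;e^{N\cdot Y+|\eta|^2/2}.\tag{9}$$

Let $G=\tilde Tv_\lambda$ and $F=\tilde T(p_\lambda(y,D)v_\lambda)$. Then $G(0)=1$, and (4) gives
$$\sum_\alpha\frac{\partial^\alpha p_\lambda(Z)}{\alpha!}(w+\partial_w)^{\alpha'}D_w^{\alpha''}G=F.\tag{10}$$

For $w$ in any fixed ball and $k$ large, we have $X_k+Y/R\in B$. The maximum property gives
$$\frac{A_\lambda(X_k+Y/R)}{A_\lambda(X_k)}\le e^{-\lambda(\psi(X_k+Y/R)-\psi(X_k))}\le e^{-N\cdot Y+C_0\tau\lambda R^{-2}|Y|^2},$$
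where $C_0$ depends only on $\phi$ and $B$. The linear term cancels the one in (9). Together with (7), this gives
$$|G(w)|\le e^{|\operatorname{Im}w|^2/2+C_0\tau\lambda^{1-t-s}|w|^2},\qquad|F(w)|\le e^{-c\lambda+|N||w|+|w|^2/2}.\tag{11}$$

**Step 4: proof of (a) and (b).** Since $t+s\ge1$, (11) and Cauchy's inequalities bound each derivative of $G$ at $0$, uniformly in $k$. Put $M=\max_{\alpha\ne0}|\partial^\alpha p_\lambda(Z)|$. Equation (10) at $w=0$ yields
$$|p_\lambda(Z)|\le CM+e^{-c\lambda}.$$
Some derivative of $p_\lambda$ of order $\deg p$ is a nonzero constant times a power of $\lambda$. Hence $M\ge c'\lambda^{-C'}$, and $|p_\lambda(Z)|\le(C+1)M$ for large $k$.

By Lemma 7, $p_\lambda$ has a zero at bounded distance from $Z$. By (8), there are $W_k$ with $p(\delta_{\lambda_k}W_k)=0$ and
$$W_k=X_k-\lambda_k^{1-t-s}(\nabla\psi+iH_\psi)(X_k)+O(\lambda_k^{-\theta}).$$

If $t+s\ge2$, then $W_k\to X_\tau$ and $\operatorname{Im}W_k=O(\lambda_k^{-\theta})$. Thus $X_\tau\in K(P)$, and so $X_0\in K(P)$.

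If $t+s<2$, then $\lambda^{-\theta}=o(\lambda^{1-t-s})$, and we obtain
$$\big(\tilde X_\tau,\,-\tau H_\phi(X_\tau)\big)\in\mathcal Z.$$
Here $\tilde X_\tau=X_\tau$ if $t+s>1$. If $t+s=1$, which occurs only in case (R), then $\tilde X_\tau=X_\tau-\tau\nabla\phi(X_\tau)$. In either event $\tilde X_\tau\to X_0$, so $-H_\phi(X_0)\in\mathcal C_{X_0}$. This proves (b) and completes the proof of (a).

**Step 5: proof of (c).** Take $\tau_j\to0$ in case (R) and $\tau_j\to\infty$ in case (B). For fixed $\tau$ we have $|N|=o(\lambda)$, so $F/M\to0$ locally uniformly as $k\to\infty$. We can therefore choose $k=k(j)$ so that, as $j\to\infty$:

* $\lambda\to\infty$, $X_k\to X_0$ and $\tau_j\lambda^{1-t-s}\to0$;
* (11) holds and $|F|\le M/j$ on $|w|\le j$.

By (8), $Z/R\to X_0$ and $\operatorname{Im}Z/R=O(\tau_j\lambda^{1-t-s})$. Divide (10) by $\max_\alpha|\partial^\alpha p_\lambda(Z)|$ and use Montel's theorem. Along a subsequence we obtain a localization $Q$ and an entire function $G$ with
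$$Q(w+\partial_w,D_w)G=0,\qquad G(0)=1,\qquad|G(w)|\le e^{|\operatorname{Im}w|^2/2}.$$

By [Ba], $T$ maps the tempered distributions bijectively onto the entire functions bounded by a power of $2+|w|$ times $e^{|\operatorname{Im}w|^2/2}$. Thus $G=Tv$, where $v\ne0$ is tempered and $Q(y,D)v=0$.

Suppose that $\{\operatorname{Re}p_0,\operatorname{Im}p_0\}(X_0)=\nu>0$. Then $dp_0(X_0)\ne0$. Since
$$\partial^\alpha p_\lambda(Z)=\lambda^\mu R^{-|\alpha|}\big(\partial^\alpha p_0(X_0)+o(1)\big),$$
we have $Q=c_0+c_1\,dp_0(X_0)$. Here $c_1\ne0$, because $v\neq0$. A metaplectic conjugation turns $Q(y,D)/c_1$ into $D_1+i\nu y_1+c_0/c_1$. Its null solutions are $e^{\nu y_1^2/2-ic_0y_1/c_1}\otimes h(y')$, and these are tempered only if $h=0$. This is a contradiction. ∎

## 4. Proof of Theorem 3

We use one classical result on irregular singular points.

**ODE theorem.** Let $\mathcal L=\sum_{j=0}^nb_j(x)D^j$, where $n\ge1$, $b_n\ne0$, and the $b_j$ are convergent Puiseux series at infinity. Let $\kappa>-1$. Suppose that some Puiseux root $\eta(x)$ of $\sum b_j(x)\eta^j=0$ is $O(x^\kappa)$. Then $\mathcal Lf=0$ has a zero-free holomorphic solution on a sector $\{|z|>r,\ |\arg z|<\varepsilon\}$, with $f'/f=O(|z|^\kappa)$.

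This is a consequence of the Fabry–Hukuhara–Turrittin theory. The Newton polygon gives a formal solution $e^{q(z)}z^\nu(1+\cdots)$, where $q$ is a polynomial in a fractional power of $z$, of degree at most $\kappa+1$ in $z$ [PS, Ch. 3]. The asymptotic existence theorem gives a true solution with this expansion ([PS, Ch. 7], [Was, §19]).

### Part (a)

The set $\operatorname{Char}(P)$ is a finite union of $\delta$-orbits, because $p_0(\pm1,\cdot)$ are nonzero polynomials. The set $K(P)$ and the projection of $\mathcal Z$ are $\delta$-invariant. In case (B), the nonzero points of that projection lie in $\operatorname{Char}(P)$, so they already form a closed subset of $\mathbb R^2\setminus0$. Thus in both cases there are zeros $W_k\to X_0$ as in (2), with $\operatorname{Im}W_k=o^*(\lambda_k^{1-t-s})$.

The Fourier transform exchanges $t$ and $s$, and rotates wave front sets and Weyl symbols in the same way. Using it, Remark 8, a reflection and a dilation, we may assume $X_0=(1,c)$. Put $\sigma=s/t$ and $\beta=(1-t)/t$. Since $1\le t+s<2$, we can choose $\kappa$ with
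$$\frac{\sigma-1}2<\kappa<\beta\le\sigma.$$

**Step 1: an almost real branch.** There are zeros $(z_k,\zeta_k)$ of $p$ with
$$z_k=\lambda_k^t(1+o(1)),\quad\zeta_k=\lambda_k^s(c+o(1)),\quad\operatorname{Im}z_k=o^*(\lambda_k^{1-s}),\quad\operatorname{Im}\zeta_k=o^*(\lambda_k^{1-t}).$$
As $z_k\to\infty$, the polynomial $p$ depends on $\xi$. Along a subsequence, $\zeta_k=\xi(z_k)$ for a single Puiseux root $\xi(z)$ at infinity. Inspecting its leading term gives $\xi(z)=cz^\sigma+o(|z|^\sigma)$.

Hence $\xi'=O(|z|^{\sigma-1})$, and $\xi(\operatorname{Re}z_k)-\xi(z_k)=o^*(\lambda_k^{1-t})$. So
$$\operatorname{Im}\xi(x)=o^*(x^\beta)\tag{12}$$
along $x=\operatorname{Re}z_k$. The left side is a Puiseux series, so (12) holds for all real $x\to+\infty$.

**Step 2: a solution that follows the branch.** Let $\Phi'=\xi$ and $\mathcal L=e^{-i\Phi}Pe^{i\Phi}$. The left symbol of $\mathcal L$ is
$$l(x,\eta)=\sum_j\frac{r_j(x)}{j!}\,\partial_\xi^jp(x,\xi(x)+\eta),\qquad r_j(x)=D_y^je^{i(\Phi(y)-\Phi(x)-\Phi'(x)(y-x))}\Big|_{y=x}.$$
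For $j\ge2$ we have $\Phi^{(j)}=O(x^{\sigma+1-j})=O(x^{j(\sigma-1)/2})$. Thus $r_0=1$, and $r_j=O(x^{j(\sigma-1)/2})=o(x^{j\kappa})$ for $j\ge1$.

With $h_x(\eta)=p(x,\xi(x)+x^\kappa\eta)$, we get
$$l(x,x^\kappa\eta)=h_x(\eta)+\sum_{j\ge1}o(1)\,h_x^{(j)}(\eta),\qquad h_x(0)=0.$$
Divide by the largest modulus of a coefficient of $h_x$. Along a sequence $x\to\infty$, the result converges to a nonzero polynomial vanishing at $0$. By Hurwitz's theorem, $l(x,\cdot)$ has a root $o(x^\kappa)$ along this sequence. Hence one of its Puiseux roots is $O(x^\kappa)$.

The ODE theorem now gives a solution $u_0=e^{i\Phi}f=e^{i\Theta}$ of $Pu_0=0$, with $\Theta'=\xi+O(|z|^\kappa)$ in a sector. By (12) and Cauchy's inequalities, for real $x\to\infty$,
$$\Theta'=(c+o(1))x^\sigma,\quad\Theta''=(c\sigma+o(1))x^{\sigma-1},\quad\operatorname{Im}\Theta'=o^*(x^\beta),\quad\operatorname{Im}\Theta=o^*(x^{1/t}).\tag{13}$$

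For a large $x_1$, put $u_1=\mathbf 1_{x>x_1}u_0$. By (13), $u_1\in\mathcal G'$. Each derivative of $u_0$ is $u_0$ times a polynomially bounded function, so we may integrate by parts. This shows that $Pu_1$ is a finite combination of derivatives of the Dirac mass at $x_1$. The decay of $g$ and its derivatives then gives
$$WF(Pu_1)\subset\{x=0\}.\tag{14}$$

**Step 3: $X_0\in WF(u_1)$.** Let $u_\lambda$ be $u_1$ cut off to the interval $|y-\lambda^t|\le\lambda^t/2$. This family represents $u_1$ on $\Omega=\{|X-X_0|<1/4\}$. Indeed, if $(x,\xi)\in\delta_\lambda\Omega$ and $y$ lies outside the interval, then $|y-x|\ge c'(|y|+\lambda^t)$. So the decay of $g(y-x)$ dominates the growth of $u_1(y)$.

For $|y|\le R/2$ write
$$\Theta(\lambda^t+ay)=\Theta(\lambda^t)+(\nu_1+i\nu_2)y+\varrho_\lambda(y),\qquad\nu_1+i\nu_2=a\Theta'(\lambda^t),$$
with $\nu_1,\nu_2$ real. By (13),
$$\nu_1/R\to c,\qquad\nu_2=o^*(\lambda/R),\qquad\varrho_\lambda''(y)=c\sigma(1+y/R)^{\sigma-1}+o(1),$$
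the last estimate being uniform in $y$. Therefore $\varrho_\lambda(y)\to c\sigma y^2/2$ pointwise, and $|\operatorname{Im}\varrho_\lambda(y)|\le y^2/4$ for large $\lambda$.

Direct substitution gives
$$|V_\gamma S_\lambda u_\lambda(R+\nu_2,\nu_1)|=\pi^{-1/4}a^{1/2}|u_0(\lambda^t)|\,e^{-\nu_2^2/2}\left|\int_{|y|\le R/2}e^{i\varrho_\lambda(y)-y^2/2}dy\right|.$$
By dominated convergence, the integral tends to $\int e^{(ic\sigma-1)y^2/2}dy\ne0$. Also $\nu_2^2=o^*(\lambda)$. The right side is therefore $e^{o^*(\lambda)}$, which is not negligible. In both cases $(R+\nu_2,\nu_1)/R\to X_0$. Lemma 6 gives $X_0\in WF(u_1)$.

**Step 4: isolating the orbit.** Let $O$ be the orbit of $X_0$. By (14) and Theorem 1(a), $WF(u_1)$ contains only finitely many orbits in $\{x>0\}$. For small $\varepsilon$, the set
$$\Gamma=\{x>0,\ |\xi-cx^\sigma|\le\varepsilon x^\sigma\}$$
therefore meets $WF(u_1)$ exactly in $O$.

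Put $u=u_1^\Gamma$. By (5), $WF(u)\subset O$ and $WF(u_1-u)\cap O=\emptyset$. Hence $WF(u)=O$, and $WF(Pu)\subset O$. But $Pu=Pu_1-P(u_1-u)$ has no wave front set on $O$. So $WF(Pu)=\emptyset$, that is, $Pu\in\mathcal G$. The remaining assertions of (a) follow from Theorem 1(a).

### Part (b)

Here $\gamma\in\mathcal G$. For $e_\zeta(y)=e^{iy\cdot\zeta}\in\mathcal G'$,
$$|V_\gamma e_\zeta(x,\xi)|=C\exp\big(-x\cdot\operatorname{Im}\zeta+\tfrac12|\operatorname{Im}\zeta|^2-\tfrac12|\xi-\operatorname{Re}\zeta|^2\big).\tag{15}$$
Let $X_0=(x_0,\xi_0)\in K(P)$. If $\xi_0=0$, take $u=e_\zeta$ for any zero $\zeta$ of $p$. Then $Pu=0$, and $X_0\in WF(u)$ by (15), since $R=o(\lambda)$.

If $\xi_0\ne0$, there are zeros $\zeta_k$ with $\zeta_k/R_k\to\xi_0$ and $\operatorname{Im}\zeta_k=o(\lambda_k^{1-\theta})$, where $R_k=\lambda_k^\theta$. Pass to a subsequence with $R_{k+1}\ge4R_k$ and with all $|\zeta_k/R_k-\xi_0|$ sufficiently small.

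Every $f\in\mathcal G$ satisfies [GS]
$$|\hat f(\zeta)|\le C\exp\big(-c|\operatorname{Re}\zeta|^{1/\theta}+C|\operatorname{Im}\zeta|^{1/(1-\theta)}\big).$$
So $(e_{\zeta_k},f)=O(e^{-c'\lambda_k})$. Thus $u=\sum e_{\zeta_k}$ converges in $\mathcal G'$, and $Pu=0$.

Evaluate (15) at $(R_kx_0,\operatorname{Re}\zeta_k)$. The $k$-th term has modulus $e^{o(\lambda_k)}$. For $j\ne k$, the $j$-th term is $O(e^{-c(R_j^2+R_k^2)})$. Hence $X_0\in WF(u)$. ∎

### Proof of Corollary 2

By Taylor's formula, every zero $Z$ with $\operatorname{Re}Z\in\Gamma$ large satisfies $|\operatorname{Im}Z|\ge c|\operatorname{Re}Z|^\rho$. So rescaled zeros whose real parts converge in $\Gamma$ satisfy $|\operatorname{Im}W_k|\ge c'\lambda_k^{\theta(\rho-1)}$. In the stated ranges this gives $K(P)\cap\Gamma=\emptyset$, and Theorem 1(a) applies.

For $\rho=j/n<1$, the symbol $p=\xi^{2n}+x^{2j}$ satisfies the hypothesis in all directions. It has the zeros $(x,e^{i\pi/2n}x^\rho)$, $x>0$. Outside the stated ranges these give $(1,0)\in K(P)$, and Theorem 3(a) shows that the conclusion fails. ∎

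## 5. Proof of Theorem 4

**Propagation.** Let $X_0\in U$. We first show that $\mathcal C_{X_0}\subset\ker dq(X_0)$.

Under (i), replace $p$ by the real Weyl symbol, which changes neither $p_0$ nor $\mathcal Z$, and put $q_\lambda=\lambda^{-\mu}p\circ\delta_\lambda$. Under (ii), put $q_\lambda=q$. In both cases $q_\lambda$ is holomorphic near $X_0$, is real on real points, and converges to $q$.

Let $W$ be a zero of $p\circ\delta_\lambda$ in a small complex neighbourhood of $X_0$. Then $q_\lambda(W)=0$ under (i), and $|q(W)|\le C\lambda^{-b/n}$ under (ii). Thus $q_\lambda(W)=o^*(\lambda^{1-t-s})$, uniformly in $W$. Moreover,
$$\operatorname{Im}q_\lambda(W)=dq_\lambda(\operatorname{Re}W)\operatorname{Im}W+O(|\operatorname{Im}W|^2).$$

Let $(X,V)\in\mathcal Z$, with $X$ near $X_0$, and with $V$ small in case (R). Multiply the last identity by $\lambda^{t+s-1}$ and pass to the limit along (2). This gives
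$$|dq(X)V|\le C|V|^2\quad\text{in case (R)},\qquad|dq(X)V|\le C\quad\text{in case (B)}.$$
Apply these bounds to the sequences $(X_j,V_j)$ that define $\mathcal C_{X_0}$, and divide by $\tau_j$. The claim follows.

By Theorem 1(b), $H_q\phi(X_0)=0$ whenever $\phi|_{WF(u)}$ has a local maximum at a point $X_0\in U\cap WF(u)\setminus WF(Pu)$. The Bony–Brezis theorem [H2, Theorem 8.5.11] says that a relatively closed set is invariant under a Lipschitz vector field that annihilates all such exterior normals $d\phi(X_0)$. This proves propagation.

When $t=s=\theta$ we can always take $b=\theta$. The condition in case (R) then becomes $\theta<n/(2n-1)$.

**Sharpness.** Let $n\ge2$ and $n/(2n-1)\le\theta<1$. For small $\varepsilon>0$, put $\beta=\varepsilon$ if $n$ is odd and $\beta=-i\varepsilon$ if $n$ is even. Define $f$ by $\hat f(\xi)=e^{-\beta\xi^{n+1}}$.

The function $f$ is bounded; for even $n$ this follows from van der Corput's lemma. It solves $D^nf=cxf$, where $c=i/(\beta(n+1))$. The number $c$ is imaginary for odd $n$ and negative for even $n$, so it has no real $n$-th root.

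On $\mathbb R^2$ put
$$P=D_1^n-c\,x_1x_2^{n-2},\qquad u=\mathbf 1_{x_2>1}\,f(\alpha x_1),\qquad\alpha=x_2^{(n-2)/(n+1)}.$$
Then $Pu=0$ and $p_0=\xi_1^n$. Also
$$V_\gamma u((0,r),0)=C\int_1^\infty e^{-(x_2-r)^2/2}\,\alpha^{-1}\int e^{-\xi^2/2}\hat f(\xi/\alpha)\,d\xi\,dx_2.$$
Here $\alpha\ge1$ and $|\hat f(\xi)-1|\le\varepsilon|\xi|^{n+1}$. For small $\varepsilon$ the inner integral therefore has real part at least $1$. So $|V_\gamma u((0,r),0)|\ge c'/r$ for large $r$, and $((0,1),0)\in WF(u)$.

Now let $y>0$, and suppose that $p(RW)=0$ with $W=(z,\zeta)\to((y,1),0)$. Then $R\zeta_1^n\to cy$, so $|\operatorname{Im}\zeta_1|\ge c''\lambda^{-\theta/n}$. Since $2\theta-1\ge\theta/n$, it follows that $((y,1),0)\notin K(P)$. By Theorem 1(a), this point is not in $WF(u)$. Hence $WF(u)$ is not invariant under $H_{\xi_1}=\partial_{x_1}$. ∎
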